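\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\FJ}{\mathrm{FJRW}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hG}{\widehat{\Gamma}_p}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The LG/(Fano, General Type) Correspondence at Every Place]{Frobenius Structures and the LG/(Fano, General Type) Correspondence at Every Place of $\Q$}
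\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Fano or general type hypersurface in weighted projective space, one of the Gromov-Witten and FJRW $I$-functions diverges. Acosta proved that it is the asymptotic expansion of a linear image of the other. We extend this correspondence from $\C$ to every place of $\Q$, and show that at the finite places it is an exact identity between convergent series. For each prime $p$, a single Frobenius matrix acts on both $I$-functions, and it acts on each through the $p$-adic Gamma class of its own theory. The weights, the diagonal symmetry group and the prime are arbitrary. The Frobenius-finite vectors on the far side of the unit circle span precisely the smaller $I$-function, which explains the collapse of the state space arithmetically. At primes dividing the degree or the weights the collapse can change direction. For all but finitely many $p$ the massive vacuum solutions converge as well, and complete the decomposition of Frobenius. At the infinite place we give the largest sector for Acosta's expansion and bound its error by the first omitted term.
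\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $W(x_1,\dots,x_N)$ be a non-degenerate quasi-homogeneous polynomial of degree $d$, with weights $w_1,\dots,w_N$ of greatest common divisor $1$, and put $r:=\sum_jw_j-d$. Two hypergeometric series are attached to $W$: the Gromov-Witten $I$-function of the hypersurface $\mathcal X_W\subset\mathbb P(w_1,\dots,w_N)$, and the FJRW $I$-function of the singularity. If $r=0$, each is the analytic continuation of the other up to a linear map built from Gamma classes \cite{CR,CIR}. If $r\ne0$, one of them diverges. Acosta \cite[Theorems 1.3 and 1.5]{A} showed, for Gorenstein weights and the minimal symmetry group, that the divergent series is the asymptotic expansion of a linear image of the convergent one. The linear map lowers the rank by $|r|$, in agreement with the difference of the state spaces. This was extended to Fermat polynomials with larger groups by Acosta and Shoemaker \cite{AS}, and to complete intersections by Clader and Ross \cite{ClR}. Shen and Zhang \cite{SZ} related the exponential solutions in the general type case to Gamma classes of matrix factorizations.

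These results are statements over $\C$. The two series have rational coefficients, however, so the correspondence can be sought at each place of $\Q$. It turns out that the divergence belongs to the infinite place alone. Over $\C_p$, after a rescaling, the Gromov-Witten series converges for $|q|<1$ and the FJRW series for $|q|>1$. Neither crosses the unit circle. We prove that the quotient of either series by its Frobenius pull-back, corrected by a $p$-adic Gamma class, is given by one and the same matrix, and that this matrix does cross the circle.

\subsection{Statement of Results}

Let $G$ be a group of diagonal symmetries of $W$ containing $J=(e^{2\pi iw_j/d})_j$. The sectors of both theories are indexed by elements $\gamma\in G\C^*$ of finite order, where $\C^*$ acts with weights $w_j$. Define $\Theta_0(\gamma),\dots,\Theta_N(\gamma)\in[0,1)$ by
\[
\gamma=(e^{2\pi i\Theta_j(\gamma)})_{j=1}^N,\qquad W(\gamma x)=e^{2\pi i\Theta_0(\gamma)}W(x).
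\]
Let $N_\gamma$ be the number of coordinates fixed by $\gamma$. Put $m(\gamma):=N_\gamma-1$ if $\gamma\in G$, and $m(\gamma):=N_\gamma$ otherwise. If $m(\gamma)>0$, then $\gamma$ contributes the ambient classes $\mathbf 1_\gamma,P\mathbf 1_\gamma,\dots,P^{m(\gamma)-1}\mathbf 1_\gamma$ to the Chen-Ruan cohomology of $[\mathcal X_W/(G/\langle J\rangle)]$, and $P^{m(\gamma)}\mathbf 1_\gamma=0$. If $m(\gamma)=-1$, then $\gamma$ contributes a narrow class $\phi_\gamma$ to the FJRW state space of $(W,G)$. See \cite[Section 2]{A}.

Fix $g\in G$, and let $H^g_\GW$ and $H^g_\FJ$ be spanned by these classes for $\gamma\in g\C^*$. For $\nu\in\Q$ put $g_\nu:=g\cdot(e^{-2\pi iw_j\nu})_j$ and
\[
R^g_\nu(\eps):=\frac{[d\eps]_{d\nu}}{\prod_{j=1}^N[w_j\eps]_{w_j\nu-\Theta_j(g)}},\qquad
[x]_a:=\frac{\prod_{b\in a+\Z,\ b\le a}z(x+b)}{\prod_{b\in a+\Z,\ b\le 0}z(x+b)}.
\]
The $I$-functions are
\begin{align*}
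I^g_\GW(q)&:=\sum_{\nu\ge0,\ m(g_\nu)>0}R^g_\nu(P/z)\,q^{\nu+P/z}\,\mathbf 1_{g_\nu},\\
I^g_\FJ(q)&:=-dz\sum_{\nu<0,\ m(g_\nu)=-1}\Big(\Res_{\eps=0}R^g_\nu(\eps)\Big)\,q^{\nu}\,\phi_{g_\nu}.
\end{align*}
For $g=1$ and $w_j\mid d$ they are the series $z^{-1}I^{small}_\GW(q,z)$ and $z^{-1}I^{small}_\FJ(q^{-1/d},-z)$ of \cite{A}. The shifts $\Theta_j(g)$ are modelled on \cite{AS}. Our theorems are statements about these explicit series. Their enumerative meaning comes from mirror theorems such as \cite{CCLT,A,Gu,Wa}, which we do not use.

Let $p$ be a prime, with $|p|=1/p$. Choose $\varpi\in\C_p$ with $(-\varpi)^{p-1}=-p$, and set $z=1/\varpi$. Suppose that $g$ has order prime to $p$. For $\bullet\in\{\GW,\FJ\}$, let $H^g_{\bullet,p}$ be the sum, over $\C_p$, of the sectors whose order is prime to $p$, and let $I^g_{\bullet,p}$ be the corresponding part of $I^g_\bullet$. We call $p$ \emph{good} if $p\nmid d\prod_jw_j$. At a good prime no sector of $g\C^*$ is discarded.

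Let $\Gamma_p$ be Morita's Gamma function, and let $\langle\cdot\rangle$ denote the fractional part. For $f\in[0,1)\cap\Z_{(p)}$, and for $\gamma$ of order prime to $p$, put
\[
E_f(x):=-(-\varpi)^{-\lfloor pf\rfloor}\,\Gamma_p(1-\langle pf\rangle+px),\qquad
\Gamma_\gamma(x):=\frac{\prod_{j=1}^NE_{\Theta_j(\gamma)}(w_jx)}{E_{\Theta_0(\gamma)}(dx)}.
\]
The \emph{$p$-adic Gamma classes} are the isomorphisms $\hG:H^g_{\bullet,p}\to H^{g^p}_{\bullet,p}$ given by
\begin{equation}\label{gamma}
\hG(P^k\mathbf 1_\gamma):=(P/p)^k\,\Gamma_\gamma(\varpi P/p)\,\mathbf 1_{\gamma^p},\qquad
\hG(\phi_\gamma):=p\,\Gamma_\gamma(0)\,\phi_{\gamma^p},
\end{equation}
where $\Gamma_\gamma$ is expanded at $0$. For $\gamma=1$ the factor is $\prod_j\Gamma_p(w_j\varpi P)/\Gamma_p(d\varpi P)$, which is the class of Bai, Pomerleano and Seidel \cite{BPS} with $P$ rescaled. On narrow sectors, \eqref{gamma} is the $p$-adic form of the class $\prod_j\Gamma(1-\Theta_j(\gamma))$ of \cite{CIR}.

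Let $\tilde w_j,\tilde d$ be the prime-to-$p$ parts of $w_j,d$, and set
\[
r_p:=\sum_j\tilde w_j-\tilde d,\qquad c_p:=\tilde d^{\,\tilde d}\prod_j\tilde w_j^{-\tilde w_j}.
\]
We shall see that $r_p=\dim H^g_{\GW,p}-\dim H^g_{\FJ,p}$. Let $n$ be the larger of the two dimensions. With $\theta:=q\,d/dq$, let
\[
\bI^g_{\bullet,p}:=\big(I^g_{\bullet,p},\ \theta I^g_{\bullet,p},\ \dots,\ \theta^{n-1}I^g_{\bullet,p}\big).
\]
This is a matrix with $n$ columns and one row for each basis class. We treat $q^\alpha$ and $\log q$ as symbols, which $q\mapsto q^p$ sends to $q^{p\alpha}$ and $p\log q$. Finally, define a domain in $\C_p^*$ by
\[
D_p:=\begin{cases}
\{|q|<p^{\,r_p(p-1)/p^2}\}&\text{if }r_p>0,\\
\{|q|>p^{\,r_p(p-1)/p^2}\}&\text{if }r_p<0,\\
\{|1-c_pq^p|>p^{-(p-1)/p}\}&\text{if }r_p=0.
\end{cases}
\]
It is connected and meets both sides of the unit circle.

\begin{theo}[The correspondence at a finite place]\label{main}
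Let $(W,G)$ and $p$ be arbitrary, and let $g\in G$ have order prime to $p$. Then $I^g_{\GW,p}$ converges for $|q|<1$ and $I^g_{\FJ,p}$ converges for $|q|>1$. There is a unique $n\times n$ matrix $\Phi^g$ of meromorphic functions on $D_p$ such that
\begin{align*}
\bI^{g^p}_{\GW,p}(q)&=\hG\cdot\bI^g_{\GW,p}(q^p)\cdot\Phi^g(q)&&\text{on }D_p\cap\{|q|<1\},\\
\bI^{g^p}_{\FJ,p}(q)&=\hG\cdot\bI^g_{\FJ,p}(q^p)\cdot\Phi^g(q)&&\text{on }D_p\cap\{|q|>1\}.
\end{align*}
If $p$ is good, $\Phi^g$ is holomorphic on $D_p$.
\end{theo}

We write $+$ for the theory with the larger state space and $-$ for the other. The matrix $\Phi^g$ is determined by the $+$ theory alone. The next result recovers the $-$ theory from it. Suppose that $r_p\neq0$. Let $\cR$ be the ring of functions holomorphic on some annulus $1<|q|^{1/r_p}<1+\delta$, with the powers $q^\alpha$, $\alpha\in\Z_{(p)}$, adjoined. On row vectors $\by\in\cR^n$ put $\varphi_g(\by):=\by(q^p)\Phi^g(q)$. Choose $\ell\ge1$ with $g^{p^\ell}=g$, and let $\varphi:=\varphi_{g^{p^{\ell-1}}}\circ\dots\circ\varphi_g$. Call $\by$ \emph{Frobenius-finite} if its iterates under $\varphi$ span a finite-dimensional space over $\C_p$.

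\begin{theo}[The collapse of the state space]\label{collapse}
If $r_p\ne0$, the Frobenius-finite vectors of $\cR^n$ form a space of dimension exactly $n-|r_p|$. A basis is given by the rows of $\bI^g_{-,p}$, with $\log q$ set equal to $0$.
\end{theo}

For a Fano hypersurface and a good prime, the FJRW $I$-function is thus obtained from the Gromov-Witten $I$-function by solving an eigenvector problem for convergent series. In the general type case the roles are reversed. The missing $|r|$ dimensions are supplied by the massive vacuum solutions of \cite{A}. Let $g=1$, $u:=q^{1/r}$, $\mu:=(N-2)/2$ and $c:=d^d\prod_jw_j^{-w_j}$. For each root $\xi$ of $\xi^r=cr^r$, the Picard-Fuchs equation has a formal solution
\[
y_\xi=e^{\varpi\xi u}\,u^{-\mu}\sum_{k\ge0}a_k(\varpi\xi u)^{-k},\qquad a_0=1.
\]
Write $(y_\xi,\theta y_\xi,\dots,\theta^{n-1}y_\xi)=e^{\varpi\xi u}\,\mathbf f_\xi(u)$.

\begin{theo}[Massive vacua]\label{massive}
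Let $g=1$ and $p\nmid 2rd\prod_jw_j$. Then $\mathbf f_\xi$ converges for $|u|>1$, and the $\mathbf f_\xi$ complete the rows of $\bI^1_{-,p}$ to an invertible matrix. Let $\xi'$ be the root congruent to $\xi^p$. On $1<|u|<p^{(p-1)/p^2}$ we have
\begin{equation}\label{massive-eq}
\exp\big(\varpi(\xi u-\xi'u^p)\big)\,\mathbf f_\xi(u)=\kappa_\xi\,\mathbf f_{\xi'}(u^p)\,\Phi^1(q),
\end{equation}
where $\kappa_\xi$ is $p^{-(N-2)/2}$ times a root of unity. Moreover, $\Phi^1$ has no meromorphic extension to a larger punctured disc than $D_p$.
\end{theo}

Frobenius structures on hypergeometric equations are due to Dwork \cite{D1,D2}; see also \cite{Mi}. Their values at a regular singular point have been expressed through $\Gamma_p$ in \cite{Sh,Ke,AH,BPS}, and the splitting at the irregular point into a tame and a wild part is familiar from Katz's hypergeometric sheaves \cite{Ka}. So we do not claim as new the existence of an overconvergent Frobenius structure at odd good primes, and at such primes the case $r=0$ of Theorem \ref{main} is close to \cite{Ke,AH}. Our contribution is the computation at the irregular point: the Frobenius normalized by the Gamma class of one theory acts there by the Gamma class of the other, with no undetermined scalar. The theorem also covers $p=2$ and the bad primes, where $r_p$ and $r$ may have opposite signs.

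The last theorem treats the infinite place, and contains Theorems 1.3 and 1.5 of \cite{A}. Here $z=1$, all sectors are kept, and $\pm$ is decided by the sign of $r$. Put $x:=e^{\pi i(r+1)}q^{-1}$ if $r>0$, and $x:=e^{\pi i}q$ if $r<0$. Sectors in $x$ lie on the universal cover of $\C^*$.

\begin{theo}[The correspondence at the infinite place]\label{infinite}
Let $r\neq0$ and $g\in G$.
\begin{enumerate}
\item There is a surjective linear map $L:H^g_+\to H^g_-$ such that $L\cdot I^g_+\sim I^g_-$ as $x\to0$ in $|\arg x|<(|r|/2+1)\pi$. This relation determines $L$ on any subsector of opening greater than $|r|\pi$. If $H^g_-\ne0$, no linear map satisfies it on a sector of opening greater than $(|r|+2)\pi$.
\item Let $g=1$ and $|\arg x|\le\pi/2$, with $|x|$ arbitrary. In the coefficient of each class $\phi_\gamma$ (if $r>0$) or $\mathbf 1_\gamma$ (if $r<0$), the difference between $L\cdot I^1_+$ and any partial sum of $I^1_-$ is smaller in modulus than the first omitted term.
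\end{enumerate}
\end{theo}

Part (1) is an application of the classical method of Barnes and Meijer \cite{Lu}, which is also used in \cite{SZ}. Part (2) uses the approach of Karp and Prilepkina \cite{KP} to the positivity of Gamma quotients.

Like the correspondence of \cite{A}, our results concern genus zero and the ambient and narrow classes. We do not determine the root of unity in Theorem \ref{massive} in general, nor the massive vacua at the primes excluded there.

\subsection{Plan of the paper}
Section \ref{setup} places the two $I$-functions inside one bilateral series. Section \ref{frobenius} shows that this series satisfies a Frobenius equation of infinite order. Section \ref{matching} reduces that equation to finite order across the unit circle, proves the four theorems, and ends with examples.

\section{The $I$-functions and their Picard-Fuchs Equation}\label{setup}

\subsection{The set-up}
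We omit $g$ when it is fixed. Define coprime monic polynomials $A=A^g$ and $B=B^g$ by
\[
\frac{A(s)}{B(s)}=\prod_{\alpha\in[0,1)\cap\Q}(s-\alpha)^{m(g_\alpha)}.
\]
The roots of $\prod_{i=0}^{w_j-1}(w_js-\Theta_j(g)-i)$ are the $\alpha\in[0,1)$ for which $g_\alpha$ fixes $x_j$. The roots of $\prod_{i=0}^{d-1}(ds-i)$ are those for which $g_\alpha\in G$. Hence $\deg A=\dim H_\GW$ and $\deg B=\dim H_\FJ$ satisfy $\deg A-\deg B=r$, and
\begin{equation}\label{rec}
R_\nu(\eps)=cz^{-r}\,\frac{B(\nu+\eps)}{A(\nu+\eps)}\,R_{\nu-1}(\eps).
\end{equation}
At $x=0$ the function $[x]_a$ has a simple pole if $a$ is a negative integer, and is finite and nonzero otherwise. Therefore
\begin{equation}\label{order}
\operatorname{ord}_{\eps=0}R_\nu=0\quad(\nu\ge0),\qquad \operatorname{ord}_{\eps=0}R_\nu=m(g_\nu)\quad(\nu<0).
\end{equation}

For $\gamma=g_\alpha$ consider the formal bilateral series
\[
\mathbb I^g_\alpha(q,\eps):=\sum_{\nu\in\alpha+\Z}R^g_\nu(\eps)\,q^{\nu+\eps},
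\]
with each term expanded at $\eps=0$. By \eqref{order} it contains both $I$-functions:
\begin{itemize}
\item if $m(\gamma)>0$, the $\gamma$-component of $I_\GW$ is $\mathbb I_\alpha$ modulo $\eps^{m(\gamma)}$, with $\eps=P/z$;
\item if $m(\gamma)=-1$, the $\gamma$-component of $I_\FJ$ is $-dz\Res_{\eps=0}\mathbb I_\alpha$.
\end{itemize}
By \eqref{rec}, both are annihilated by the Picard-Fuchs operator
\[
\cL:=A(\theta)-cz^{-r}q\,B(\theta+1).
\]
Their components are linearly independent, as the leading terms show.

\subsection{Convergence at a prime}
From here until Section \ref{sec-infinite} we fix $p$, take $z=1/\varpi$, and assume that $g$ has order prime to $p$. Then $g_\alpha$ has order prime to $p$ exactly when $\alpha\in\Z_{(p)}$. We write $|\cdot|_\infty$ for the real absolute value, and $|\sum y_\nu q^\nu|_\rho:=\max|y_\nu|\rho^\nu$ for the Gauss norms, which are multiplicative.

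\begin{lemma}\label{growth}
Let $\alpha\in\Z_{(p)}$. As $\nu\to\pm\infty$ in $\alpha+\Z$, each Laurent coefficient of $R_\nu(\eps)$, and the reciprocal of the leading one, is $p$-adically bounded by a power of $|\nu|_\infty$. In particular, $I_{\GW,p}$ converges for $|q|<1$ and $I_{\FJ,p}$ converges for $|q|>1$.
\end{lemma}

\begin{proof}
Up to a possible factor $zx$, each bracket in $R_\nu$, or its inverse, is a product $\prod zb\,(1+x/b)$ over $l=O(|\nu|_\infty)$ consecutive nonzero members $b$ of a fixed class in $\Z_{(p)}/\Z$. Their numerators are $O(|\nu|_\infty)$, so $|1/b|=O(|\nu|_\infty)$. The number of them divisible by $p^j$ is $l/p^j+O(1)$, and it is zero for all but $O(\log|\nu|_\infty)$ values of $j$. Since $z$ has valuation $-1/(p-1)$, the valuation of $\prod zb$ is $O(\log|\nu|_\infty)$.
\end{proof}

\section{Quantum Correspondence: computing the action of Frobenius}\label{frobenius}

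\subsection{Operators of infinite order}
Put $\lambda:=p^{(p-1)/p}$. Let $\cA$ be the set of functions
\[
h:\Z_p\to\C_p,\qquad h(s)=\sum_{k\ge0}\eta_k\binom sk,\qquad\limsup_k|\eta_k|^{1/k}\le\lambda^{-1}.
\]
By Mahler's theorem $\sup|h|=\max|\eta_k|$. So $h\in\cA$ if and only if, for each $\rho<\lambda$, the uniform distance from $h$ to the polynomials of degree $<k$ is $O(\rho^{-k})$. It follows that $\cA$ is an algebra, that it is stable under the substitutions $s\mapsto as+b$ with $a,b\in\Z_p$, and that it contains $1/(ps+b)$ whenever $|b|\ge1$.

Functions in $\cA$ are locally analytic, and their Mahler series may be Taylor expanded term by term \cite{Am}. The identities
\begin{equation}\label{binomial}
\binom{\nu+\eps}{k}=\sum_{j=0}^k\binom{\nu}{k-j}\binom\eps j,\qquad
\binom\eps j=\pm\frac\eps j\prod_{0<i<j}\Big(1-\frac\eps i\Big)\quad(j\geq1)
\end{equation}
show that, for $\nu\in\Z_p$ and $k\geq1$, the coefficient of $\eps^e$ in $\binom{\nu+\eps}k$ has absolute value at most $k^e$. For $h\in\cA$ we define $h(\theta)$ termwise by $h(\theta)q^{\nu+\eps}:=h(\nu+\eps)q^{\nu+\eps}$.

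Recall that $\Gamma_p$ is continuous on $\Z_p$, that $\Gamma_p(0)=1$, and that $\Gamma_p(y+1)/\Gamma_p(y)$ equals $-y$ if $|y|=1$ and $-1$ otherwise. Hence
\begin{align}
\Gamma_p(py)&=(-1)^p\,\Gamma_p(py-p)\prod_{i=1}^{p-1}(py-i),\label{step}\\
E_f(x)&=\varpi^{-k}\,\Gamma_p(p(x-f))\prod_{i=1}^{k}\big(p(x-f)+i\big),\qquad k=\lfloor pf\rfloor\le p-1.\label{E}
\end{align}
We use two classical facts \cite[Chapter VII]{Ro}. The first is that $\Gamma_p(y)\Gamma_p(1-y)=\pm1$. The second is that, if $\pi_0^{p-1}=-p$, then Dwork's series $\exp(\pi_0(x-x^p))$ has radius of convergence $p^{(p-1)/p^2}=\lambda^{1/p}$. The expansion in the next proof goes back to Dwork and Boyarsky \cite{Bo}.

\begin{lemma}\label{unit}
The functions $E_f$ and $\Gamma_\gamma$ are units of $\cA$.
\end{lemma}

\begin{proof}
By \eqref{E} it is enough to treat $\Gamma_p(ps)$. Equation \eqref{step} gives $\Gamma_p(-pj)=(-p)^jj!/(pj)!$ for $j\ge0$. The Mahler coefficients $\eta_k$ of $\Gamma_p(-ps)$ therefore satisfy
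\[
\sum_k\eta_k\frac{T^k}{k!}=e^{-T}\sum_j\frac{(-pT)^j}{(pj)!}.
\]
Put $\pi_0=-\varpi$ and $T=\pi_0x^p$. The right side becomes the part of $\exp(\pi_0(x-x^p))=\sum e_ix^i$ whose exponents are divisible by $p$. Thus $\eta_k=e_{pk}\,k!/\pi_0^k$. Since $|k!/\pi_0^k|^{1/k}\to1$, we get $\Gamma_p(\pm ps)\in\cA$. Finally, $\Gamma_p(ps)\Gamma_p(-ps)$ equals $1$ for odd $p$. For $p=2$ it equals $(-1)^s$, whose square is $1$.
\end{proof}

\subsection{The multiplication formula}

\begin{lemma}\label{mult}
For $b\in\Z_{(p)}$ and $f\in[0,1)\cap\Z_{(p)}$ we have, as Laurent series in $x$,
\[
[px]_{pb-\langle pf\rangle}=\frac{E_f(x+b)}{E_{\langle f-b\rangle}(x)}\,[x]_{b-f}.
\]
\end{lemma}

\begin{proof}
Put $a=b-f$ and $k=\lfloor pf\rfloor$. The left side is
\begin{equation}\label{shift}
[px]_{pa+k}=\varpi^{-k}\,[px]_{pa}\prod_{i=1}^k\big(p(x+a)+i\big).
\end{equation}
In view of \eqref{E}, we must show that
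\[
[px]_{pa}\,E_{\langle-a\rangle}(x)=\Gamma_p(p(x+a))\,[x]_a\qquad\text{for all }a\in\Z_{(p)}.
\]
Suppose first that $-1<a\le0$, and now take $k=\lfloor-pa\rfloor$. Then $[x]_a=[px]_{pa+k}=1$, and the claim follows from \eqref{E} and \eqref{shift}. Next, put $y=x+a$. Passing from $a-1$ to $a$ multiplies $[px]_{pa}/[x]_a$ by $p\varpi^{1-p}\prod_{i=1}^{p-1}(py-i)$. Since $p\varpi^{1-p}=(-1)^p$, this is the factor in \eqref{step}. So the claims for $a$ and $a-1$ are equivalent.
\end{proof}

\subsection{One equation for both theories}

\begin{prop}\label{infinite-order}
There are functions $h_{-p},\dots,h_{p-1}\in\cA$, the same for $\bullet=\GW$ and $\bullet=\FJ$, such that
\[
I^{g^p}_{\bullet,p}(q)=\hG\sum_{i=-p}^{p-1}q^i\,\big(h_i(\theta)I^g_{\bullet,p}\big)(q^p).
\]
\end{prop}

\begin{proof}
Let $\alpha\in\Z_{(p)}$, $\gamma=g_\alpha$, $\nu\in\alpha+\Z$ and $s=\nu+\eps$. Note that $(g^p)_{p\alpha}=\gamma^p$ and $m(\gamma^p)=m(\gamma)$. Apply Lemma \ref{mult} to each bracket, and then use \eqref{rec} for $g^p$. For $0\le i<p$ this gives
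\begin{equation}\label{Ri}
R^{g^p}_{p\nu+i}(p\eps)=\Gamma_\gamma(\eps)\,Z_i(s)\,R^g_\nu(\eps),\qquad
Z_i(s):=\frac1{\Gamma_g(s)}\prod_{l=1}^i c\varpi^r\frac{B^{g^p}(ps+l)}{A^{g^p}(ps+l)}.
\end{equation}
The function $Z_i$ does not depend on $\alpha$, but it may have poles in $\Z_p$.

We claim that $A^g(s+1)Z_i(s)\in\cA$. A linear factor of the denominator is $ps+l-\beta$, where $\beta\in[0,1)$ is a root of $A^{g^p}$. If $|l-\beta|\ge1$, it is a unit of $\cA$. Otherwise it equals $p(s+1-\beta')$, where
\[
\beta':=1+(\beta-l)/p\ \in\ (0,1)\cap\Z_{(p)}.
\]
Since $p\beta'\equiv\beta$ modulo $\Z$, the multiplicity of $\beta'$ in $A^g$ equals that of $\beta$ in $A^{g^p}$. For each $\beta$ this case occurs for at most one $l$, and $\beta'$ determines $\beta$. Together with Lemma \ref{unit}, this proves the claim.

Choose polynomials $Q_1,Q_2$ with $Q_1A^g+c\varpi^rQ_2B^g=1$. By \eqref{rec},
\[
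\frac{R^g_\nu(\eps)}{A^g(s+1)}=Q_1(s+1)R^g_\nu(\eps)+Q_2(s+1)R^g_{\nu+1}(\eps).
\]
Hence $Z_i(s)R^g_\nu=h_i(s)R^g_\nu+h_{i-p}(s+1)R^g_{\nu+1}$, with $h_i,h_{i-p}\in\cA$ independent of $\alpha$ and $\nu$. Multiply \eqref{Ri} by $q^{ps+i}$ and sum over $\nu$ and $i$. The numbers $p\nu+i$ run once through $p\alpha+\Z$, so
\[
\mathbb I^{g^p}_{p\alpha}(q,p\eps)=\Gamma_\gamma(\eps)\sum_{i=-p}^{p-1}q^i\,\big(h_i(\theta)\mathbb I^g_\alpha\big)(q^p,\eps).
\]
The factors $\Gamma_\gamma(\eps)$ and $h_i(\nu+\eps)$ are power series in $\eps$. If $m(\gamma)>0$, reduce modulo $\eps^{m(\gamma)}$ and put $\eps=\varpi P/p$. If $m(\gamma)=-1$, take residues; the argument $p\eps$ contributes a factor $1/p$ on the left. These two operations produce the two formulas in \eqref{gamma}.
\end{proof}

\section{Quantum Correspondence: matching $I$-functions}\label{matching}

In Sections \ref{sec-cross}--\ref{sec-massive} we drop the subscript $p$ from $I$ and $\bI$. We may assume that $n>0$.

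\subsection{Crossing the unit circle}\label{sec-cross}
Let $\Delta\subset\C_p^*$ be defined by $|q|^{1/r_p}<\lambda$ if $r_p\neq0$, and by $|1-c_pq|>\lambda^{-1}$ if $r_p=0$. Thus $D_p=\{q:q^p\in\Delta\}$.

\begin{prop}\label{reduction}
For each $h\in\cA$ there is a column $\bv[h]$ of $n$ meromorphic functions on $\Delta$, holomorphic if $p$ is good, such that
\[
h(\theta)I_\GW=\bI_\GW\,\bv[h]\ \text{ on }\Delta\cap\{|q|<1\},\qquad
h(\theta)I_\FJ=\bI_\FJ\,\bv[h]\ \text{ on }\Delta\cap\{|q|>1\}.
\]
Moreover $\det\bI_+\neq0$.
\end{prop}

\begin{proof}
Suppose first that $p$ is good. Division by $\cL$ gives
\[
\binom\theta k\equiv\sum_{i<n}v_{k,i}(q)\,\theta^i
\]
modulo the left ideal generated by $\cL$, with rational functions $v_{k,i}$. The column $\bv_k=(v_{k,i})_i$ satisfies $\binom\theta kI_\bullet=\bI_\bullet\bv_k$ for \emph{both} theories. We bound $\bv_k$ on one side of the unit circle by means of $I_+$, and carry the bound across by means of its degree.

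\smallskip\noindent\textbf{The bound on one side.}
Let $r\ge0$. Divide the $g_\alpha$-block of $\bI_\GW$ by $q^{\alpha+\varpi P}$, for each root $\alpha$ of $A$. The result is a square matrix $V(q)$, holomorphic for $|q|<1$. The $i$-th column of $V(0)$ has blocks $R_\alpha(\varpi P)(\alpha+\varpi P)^i$. By \eqref{order} and the Chinese remainder theorem, $V(0)$ is invertible. Thus $\det\bI_\GW\ne0$. The blocks of $V\bv_k$ are
\[
\sum_{\nu\in\alpha+\Z_{\ge0}}\binom{\nu+\varpi P}{k}R_\nu(\varpi P)\,q^{\nu-\alpha}.
\]
So Lemma \ref{growth}, Equation \eqref{binomial} and Cramer's rule give
\begin{equation}\label{inside}
|\bv_k|_\rho\le C_\rho\,(k+1)^n\qquad\text{for every }\rho<1.
\end{equation}

\smallskip\noindent\textbf{Fano case: $r>0$.}
Give $\theta$ weight $1$ and $q$ weight $r$. The operator $\cL$ is monic of order $n$, and all its terms have weight at most $n$. Division by it does not raise weights, so $v_{k,i}$ is a polynomial of degree at most $k/r$. For $\rho<1\le\rho'$ it follows that $|\bv_k|_{\rho'}\le(\rho'/\rho)^{k/r}|\bv_k|_\rho$. Using \eqref{inside} and letting $\rho\to1$, we obtain
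\[
\limsup_k|\bv_k|_{\rho'}^{1/k}\le(\rho')^{1/r}.
\]
If $h=\sum\eta_k\binom sk$, the series $\bv[h]:=\sum\eta_k\bv_k$ therefore converges for $|q|<\lambda^r$.

\smallskip\noindent\textbf{General type case: $r<0$.}
The equation can be written with the monic operator $B(\theta+1)-c^{-1}\varpi^{-r}q^{-1}A(\theta)$. The components of $I_\FJ$ have distinct leading exponents and nonzero leading coefficients. So the two preceding paragraphs apply with $q^{-1}$, $I_\FJ$ and $|r|$ in place of $q$, $I_\GW$ and $r$.

\smallskip\noindent\textbf{Calabi-Yau case: $r=0$.}
Put $y=(1-cq)^{-1}$, and note that $|c|=1$. The operator $y\cL$ is monic with coefficients of degree at most $1$ in $y$, and $\theta y=y^2-y$. By induction $v_{k,i}=\sum_{j\le k}\beta_jy^j$ for some constants $\beta_j$. Since $(1-cq)^kv_{k,i}$ is a polynomial in $q$ of degree at most $k$,
\[
\max_j|\beta_j|=|(1-cq)^kv_{k,i}|_1\le\rho^{-k}|v_{k,i}|_\rho\qquad(\rho<1).
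\]
By \eqref{inside} the left side grows subexponentially in $k$. Thus $\bv[h]:=\sum\eta_k\bv_k$ converges for $|y|<\lambda$.

\smallskip
In all three cases, \eqref{binomial} shows that $\sum\eta_k\binom\theta kI_\bullet$ converges to $h(\theta)I_\bullet$ on each circle in the open disc of convergence of $I_\bullet$, coefficientwise in $\log q$. This proves the proposition for good $p$.

\smallskip\noindent\textbf{Bad primes.}
Section \ref{setup} and the argument just given use only the numbers $w_j$, $d$ and $\Theta_j(g)$, and not the polynomial $W$. Write $w_j=p^{e_j}\tilde w_j$. Let $\tilde\Theta_j\in[0,1)\cap\Z_{(p)}$ satisfy $p^{e_j}\tilde\Theta_j\equiv\Theta_j(g)$ modulo $\Z$. We mark with a tilde the objects formed from $\tilde w_j,\tilde d,\tilde\Theta_j$, for which $p$ is good. Multiplication by $p$ is bijective on $\Z_{(p)}/\Z$. Hence $\tilde A$ and $\tilde B$ are the factors of $A$ and $B$ whose roots lie in $\Z_{(p)}$. In particular, $\dim H_{\GW,p}-\dim H_{\FJ,p}=r_p$.

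Apply Lemma \ref{mult} with $(x,b,f)=(p^i\tilde w_j\eps,\ p^i\tilde w_j\nu,\ \langle p^i\tilde\Theta_j\rangle)$ for $0\le i<e_j$, and do the same for $d$, with $f=0$. For $\alpha\in\Z_{(p)}$ and $\nu\in\alpha+\Z$ we get
\[
R_\nu(\eps)=C_\alpha(\eps)\,U(\nu+\eps)\,\tilde R_\nu(\eps),
\]
where $C_\alpha$ is an invertible power series and $U\in\cA$ does not depend on $\alpha$. Thus $I_\bullet=C_\bullet\,U(\theta)\tilde I_\bullet$ with constant isomorphisms $C_\bullet$. Let $T$ be the matrix with columns $\tilde\bv[s^iU]$, $0\le i<n$. It is holomorphic on $\Delta$, and for both theories
\begin{equation}\label{T}
\bI_\bullet=C_\bullet\,\tilde\bI_\bullet\,T,\qquad h(\theta)I_\bullet=C_\bullet\,\tilde\bI_\bullet\,\tilde\bv[hU].
\end{equation}
The leading terms show, as for $V(0)$ above, that $\det\bI_+\ne0$. So $\det T\ne0$, and we take $\bv[h]:=T^{-1}\tilde\bv[hU]$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
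Convergence was shown in Lemma \ref{growth}. Applying $\theta^j$ to the identity of Proposition \ref{infinite-order} replaces $h_i(s)$ by $(i+ps)^jh_i(s)$. For $0\le j<n$, let the $j$-th column of $\Phi^g$ be
\[
\sum_{i=-p}^{p-1}q^i\;\bv\big[(i+ps)^jh_i\big](q^p).
\]
By Proposition \ref{reduction}, $\Phi^g$ is meromorphic on $D_p$, is holomorphic if $p$ is good, and satisfies both identities. Since $\det\bI_+\neq0$, the identity for the $+$ theory determines $\Phi^g$ on one side of the unit circle, hence on the connected domain $D_p$. It also shows that $\det\Phi^g\ne0$.\qed

\medskip
Let $M^g$ be the matrix with columns $\bv[s],\dots,\bv[s^n]$, so that $\theta\bI^g_\bullet=\bI^g_\bullet M^g$ for both theories. For good $p$ it is the companion matrix of $\cL$. Put $\nabla^g\by:=\theta\by-\by M^g$. Differentiating the identity for the $+$ theory gives $\theta\Phi^g+pM^g(q^p)\Phi^g=\Phi^gM^{g^p}$, that is,
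\begin{equation}\label{horizontal}
\nabla^{g^p}\circ\varphi_g=p\,\varphi_g\circ\nabla^g.
\end{equation}

\begin{remark}
For $r_p\ne0$ the theorem can be phrased with a linear map, as in \cite{A}. Let $K_{in}$, $K_{out}$ and $K_0$ be the fields of meromorphic functions on arbitrarily thin annuli inside, outside and around $|q|=1$, with $q^\alpha$ and $\log q$ adjoined. Both $I$-functions live in the ring $K_{in}\otimes_{K_0}K_{out}$, on which $\theta$ and $\sigma:q\mapsto q^p$ act. Over this ring, $L^g:=\bI^g_-(\bI^g_+)^{-1}$ is the unique matrix with $\theta L^g=0$ and $L^g\cdot I^g_+=I^g_-$. This much is formal. Theorem \ref{main} says that $L^{g^p}\,\hG=\hG\,\sigma(L^g)$.
\end{remark}

\subsection{Proof of Theorem \ref{collapse}}

\begin{lemma}\label{solutions}
If $r_p\ne0$, the rows of $\bI_-$ are a basis of the solutions of $\nabla\by=0$ in $\cR[\log q]^n$.
\end{lemma}

\begin{proof}
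The matrix $T$ in \eqref{T} is invertible over $\cR$, since its determinant has finitely many zeros near $|q|=1$. So we may assume that $p$ is good, and solve $\cL y=0$. Take $r>0$; the other case is symmetric. Fix $\alpha\in[0,1)\cap\Z_{(p)}$, and write the corresponding part of $y$ as $\sum_{\nu\in\alpha+\Z}y_\nu(\log q)q^\nu$, with polynomials $y_\nu$. If $\partial$ denotes their derivative, then
\[
A(\nu+\partial)y_\nu=c\varpi^rB(\nu+\partial)y_{\nu-1}.
\]
For $\nu\ne\alpha$ both operators are bijective on polynomials and preserve the degree. If $y_\alpha\ne0$, the leading coefficients of the $y_\nu$ with $\nu\geq0$ are proportional to $R_\nu(0)$. By Lemma \ref{growth} the series then diverges for $|q|>1$. Hence $y_\nu=0$ for $\nu\ge0$. What remains is determined by $y_{\alpha-1}\in\ker B(\alpha+\partial)$. Summing over $\alpha$, the space of solutions has dimension at most $\deg B$. The components of $I_\FJ$ provide that many independent solutions.
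\end{proof}

The entries of the Frobenius matrices are meromorphic near $|q|=1$. They therefore lie in $\cR$, and their Gauss norms stay bounded as $\rho\to1$. So there is a constant $C$ such that, for each $\by\in\cR^n$, we have $|\varphi\by|_\rho\le C|\by|_{\rho^{p^\ell}}$ once $\rho$ is close enough to $1$. If $\varphi\by=\beta\by$ with $|\beta|>C$, then $|\by|_\rho\to0$ along a sequence $\rho\to1$, and hence $\by=0$. Thus the eigenvalues of $\varphi$ are bounded. They are nonzero, because $\varphi$ is injective.

A Frobenius-finite vector is a sum of generalized eigenvectors. Let $\by$ be one, with eigenvalue $\beta$. By \eqref{horizontal}, $\nabla^k\by$ lies in the generalized eigenspace for $\beta p^{-k\ell}$, and so it vanishes for large $k$. The finite sum $\sum_k(-\log q)^k\nabla^k\by/k!$ is killed by $\nabla$. By Lemma \ref{solutions} it is a combination of the rows of $\bI_-$, and setting $\log q=0$ recovers $\by$.

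Conversely, Theorem \ref{main} shows that the rows of $\bI_-|_{\log q=0}$ span a $\varphi$-stable space. They are independent, because a solution $\sum_k\by_k\log^kq$ satisfies $(k+1)\by_{k+1}=-\nabla\by_k$ and is thus determined by $\by_0$.\qed

\subsection{Massive vacuum solutions: proof of Theorem \ref{massive}}\label{sec-massive}
We write $\Phi$, $M$ and $\varphi$ for $\Phi^1$, $M^1$ and $\varphi_1$.

\smallskip\noindent\emph{Step 1: the formal solutions.}
Put $v=\varpi\xi u$, $\mathbf e=u^{-\mu}e^v$ and $t=rs+\mu$. Let $s$ act as $\theta$ on $\C_p((v^{-1}))\,\mathbf e$. Then $(t+k)v^{-k}\mathbf e=v^{1-k}\mathbf e$ for all $k\in\Z$. So $S\mapsto S(\theta)\mathbf e$ identifies $\C_p((s^{-1}))$ with this space, and $y_\xi$ corresponds to
\begin{equation}\label{factorial}
S(s)=\sum_{k\ge0}\frac{a_k}{(t+1)\cdots(t+k)}.
\end{equation}
We have $c\varpi^rq=(v/r)^r$, and $v^r\mathbf e$ corresponds to the rational function $\Gamma(t+1)/\Gamma(t+1-r)$. Hence $\cL y_\xi=0$ is equivalent to
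\begin{equation}\label{S}
\frac{S(s)}{S(s-1)}=\frac{B(s)}{A(s)}\cdot\frac{\Gamma(t+1)}{r^r\,\Gamma(t+1-r)}=\prod_{i=1}^n\frac{s+\beta_i}{s+\alpha_i}.
\end{equation}
Here $\alpha_i,\beta_i\in\Z_p$ by the hypothesis on $p$, and
\[
\sum_i(\beta_i-\alpha_i)=\frac{r-N+1}2+\mu-\frac{r-1}2=0.
\]
For any $\alpha_i,\beta_i$ with equal sums, Equation \eqref{S} has a unique solution $S=1+O(s^{-1})$, and its coefficients are polynomials in the $\alpha_i,\beta_i$. This constructs $y_\xi$.

\smallskip\noindent\emph{Step 2: convergence.}
We claim that, for all $\alpha_i,\beta_i\in\Z_p$ with equal sums and all $k\ge1$,
\begin{equation}\label{ak}
|a_k|\le|(k-1)!|\,(pk)^n.
\end{equation}
By continuity we may take $\alpha_i,\beta_i\in\Z$. Then $S=\prod_i\Gamma(s+1+\beta_i)/\Gamma(s+1+\alpha_i)$ is a quotient of monic polynomials. Its divisor is a signed sum of $n$ intervals of integers, of total signed length zero. So the part of the divisor in any residue class modulo $p^j$ has degree between $-n$ and $n$.

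Choose $e$ with $k\le p^e<pk$, and consider a disc $|s-a|\le p^{-e}$ with $a\in\Z$. For $b\in\Z$, the Gauss norm of $s-b$ on this disc is $p^{-i}$, where $i$ counts the $j\in[1,e]$ with $b\equiv a$ modulo $p^j$. Hence the Gauss norm of $S$ is at most $p^{ne}$. By \eqref{binomial}, that of $\binom{t+k-1}{k-1}$ is at most $1$.

By \eqref{factorial}, $a_k/(k-1)!$ is the coefficient of $t^{-1}$ in the expansion of $S\binom{t+k-1}{k-1}$ at infinity. This is the sum of the finite residues of $S\binom{t+k-1}{k-1}\,dt$. By Cauchy's inequality, the residues in each of the $p^e$ discs have a sum of absolute value at most $p^{ne}$. This proves \eqref{ak}. Since $|k!/\varpi^k|^{1/k}\to1$, the vector $\mathbf f_\xi$ converges for $|u|>1$.

Let $Y$ be the square matrix formed from the rows of $\bI_-$ and the $|r|$ rows $\mathbf f_\xi$. The corresponding formal solutions are independent, so $\det Y\ne0$. From $\cL$ one reads off $\operatorname{tr}M=\delta+\theta(\varpi u\sum\xi)$ for a constant $\delta$; the second term is present only if $|r|=1$. Abel's formula gives nonzero constants $C,C'$ with
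\begin{equation}\label{abel}
\det Y=Cq^\delta,\qquad \det\bI_+=C'q^\delta\exp\Big(\varpi u\sum\xi\Big).
\end{equation}
In particular, $Y$ is invertible on $|u|>1$.

\smallskip\noindent\emph{Step 3: the action of Frobenius.}
Since $p\nmid r$, we can write $\xi=\omega\beta$ and $\xi'=\omega^p\beta$, with $\omega$ a root of unity and $\beta\in1+p\Z_p$. So $X_\xi:=\exp(\varpi(\xi u-\xi'u^p))$ is the $\beta$-th power of Dwork's series at $\omega u$. An exponential of a polynomial has no zeros in its open disc of convergence. If its constant term is $1$, it therefore satisfies $|X-1|<1$ there, and its $\Z_p$-powers converge on the same disc. As $\beta$ is a unit, $X_\xi$ has radius of convergence exactly $\lambda^{1/p}$.

We have $\nabla\mathbf f_\xi=-\theta(\varpi\xi u)\mathbf f_\xi$. By \eqref{horizontal}, the vector $X_\xi^{-1}\varphi(\mathbf f_{\xi'})$ satisfies the same equation on $1<|u|<\lambda^{1/p}$. Expand it in the rows of $Y$. The coefficient of $\mathbf f_\xi$ is constant. Every other coefficient $y$ satisfies $dy/du=\varpi\zeta y$, where $\zeta$ is $-\xi$ or a difference of two distinct roots. In either case $|\zeta|=1$.

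Suppose that $y\neq0$. Its top coefficient in $\log u$ is a series $\sum y_\nu u^\nu$, with $\nu\in\Z_{(p)}$ and $\nu y_\nu=\varpi\zeta y_{\nu-1}$. If $y_\nu\ne0$, then $y_{\nu+l}\neq0$ for all $l\ge0$, and $|y_{\nu+l}|^{1/l}\to1$ as in Lemma \ref{growth}. This contradicts convergence on a circle $|u|>1$. So the other coefficients vanish. Since $\det\Phi\ne0$, we obtain \eqref{massive-eq} with some $\kappa_\xi\ne0$.

If $\Phi$ extended meromorphically to $|u|<\rho$ for some $\rho>\lambda^{1/p}$, then so would $X_\xi$, by \eqref{massive-eq}. The extension would have no poles, as it solves a first order equation without singularities. This contradicts the radius found above.

\smallskip\noindent\emph{Step 4: the constant.}
Compute $\det\Phi$ once from $\bI_+$ and once from $Y$. By \eqref{abel},
\[
\prod_\xi\kappa_\xi=\pm\frac{\det(\hG|_{H_+})}{\det(\hG|_{H_-})},
\]
where the sign is that of the permutation $\xi\mapsto\xi'$. Writing $m=m(\gamma)$, Equation \eqref{gamma} gives
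\[
\frac{\det(\hG|_{H_\GW})}{\det(\hG|_{H_\FJ})}=\pm\prod_{\gamma\in\C^*,\ m\neq0}\Gamma_\gamma(0)^{m}\,p^{-m(m-1)/2}.
\]
We have $E_0(0)=1$, and the reflection formula gives $E_f(0)E_{1-f}(0)=\pm1/p$ for $0<f<1$. Hence $\Gamma_\gamma(0)\Gamma_{\gamma^{-1}}(0)=\pm p^{-(N-1-m)}$. The square of the last display is therefore $\pm\prod_\gamma p^{-m(N-2)}=\pm p^{-r(N-2)}$.

Finally, multiply \eqref{massive-eq} by $u^\mu$, so that only integral powers of $u$ occur. Substituting $u\mapsto\zeta u$ with $\zeta^r=1$ gives $\kappa_{\zeta\xi}=\zeta^{(1-p)\mu}\kappa_\xi$. We conclude that $\kappa_\xi^{2r}=\pm p^{-r(N-2)}$.\qed

\subsection{The infinite place: proof of Theorem \ref{infinite}}\label{sec-infinite}
Now $z=1$, we work over $\C$, and $k:=|r|$. Put
\[
F(s):=\frac{\prod_j\Gamma(w_js+\Theta_j(g))}{\Gamma(ds)}\quad(r>0),\qquad
F(s):=\frac{\Gamma(1+ds)}{\prod_j\Gamma(1+w_js-\Theta_j(g))}\quad(r<0).
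\]
This function is holomorphic and nonzero for $\Re s>s_*$, where $s_*=0$ and $s_*=-1/d$ respectively. By Stirling's formula, $|F(\sigma+i\tau)|=|\tau|^{O(1)}e^{-\pi k|\tau|/2}$ as $|\tau|\to\infty$ in vertical strips. Write $F(s)/F(s-1)=\mathsf N(s)/\mathsf D(s)$, where
\[
(\mathsf N,\mathsf D)=\big((-1)^rc^{-1}A(1-s),\ B(1-s)\big)\quad(r>0),\qquad(\mathsf N,\mathsf D)=\big(cB(s),\ A(s)\big)\quad(r<0).
\]
With $\theta_x=x\,d/dx$, the Picard-Fuchs equation becomes
\begin{equation}\label{PFx}
\mathsf D(\theta_x)y+\mathsf N(\theta_x)(xy)=0.
\end{equation}
The sectors of $H_-$ correspond to the roots $a$ of $\mathsf D$, and these satisfy $a>s_*$. Let $m$ be the multiplicity of $a$. By \eqref{rec}, the corresponding component of $I_-$ is an invertible constant times
\begin{equation}\label{formal}
\sum_{l\ge0}(-1)^lF(a+l+\eps)\,x^{a+l+\eps}\mod\eps^m.
\end{equation}

\smallskip\noindent\emph{Existence.}
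Choose $s_0$ with $\max(s_*,a-1)<s_0<a$. For small $\eps$ put
\[
y_a(x,\eps):=\frac1{2\pi i}\int_{\Re s=s_0}F(s)\,\frac{\pi\,x^s}{\sin\pi(a+\eps-s)}\,ds.
\]
The integral converges for $|\arg x|<(k/2+1)\pi$. Moving the contour to the right shows that \eqref{formal} is its asymptotic expansion, uniformly on closed subsectors and in $\eps$. Insert $y_a$ into \eqref{PFx}. The result is the difference of two integrals of one integrand, over $\Re s=s_0$ and $\Re s=s_0+1$. The only pole between these lines is $s=a+\eps$, and its residue contains the factor $\mathsf D(a+\eps)=O(\eps^m)$. So $y_a$ solves \eqref{PFx} modulo $\eps^m$. Since the components of $I_+$ are a basis of solutions, this defines $L$. It is surjective because the components of $I_-$ are independent.

\smallskip\noindent\emph{Uniqueness and maximality.}
Let $y$ be a solution that is asymptotic to $0$ on a sector of opening greater than $k\pi$, with bisector $\psi_0$. The point $x=\infty$ is regular singular, so $y$ grows polynomially there. Thus $\mathcal M(s):=\int_0^{\infty e^{i\psi}}y(x)x^{-s}\,dx/x$ is holomorphic for $\Re s\gg0$, and does not depend on the direction $\psi$ in the sector. In vertical strips it is $O(e^{\psi\tau})$ for each such $\psi$. By \eqref{PFx}, $\mathcal M/F$ changes sign under $s\mapsto s+1$, so it extends to an entire function. The modulus of $e^{i\psi_0s}\mathcal M(s)/F(s)$ is periodic and tends to $0$ as $|\tau|\to\infty$. By Liouville's theorem $\mathcal M=0$, and hence $y=0$. This proves uniqueness.

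Suppose that a solution $y$ has the expansion \eqref{formal}, with $\eps=0$, on a sector of opening greater than $(k+2)\pi$. By what we just proved, $y(e^{2\pi i}x)=e^{2\pi ia}y(x)$. Then $x^{-a}y$ is single-valued and bounded near $0$, hence holomorphic there. This contradicts the divergence of \eqref{formal}.

\smallskip\noindent\emph{The error bound.}
Let $g=1$. The integral formula for the trigamma function gives $(\log F)''(s)=\int_0^\infty e^{-st}\,t\,\Psi(t)\,dt$, where
\[
\Psi(t)=\sum_j\frac1{1-e^{-t/w_j}}-\frac1{1-e^{-t/d}}\quad(r>0),\qquad
\Psi(t)=\frac1{e^{t/d}-1}-\sum_j\frac1{e^{t/w_j}-1}\quad(r<0).
\]
Both $(1-e^{-t/w})^{-1}$ and $(e^{t/w}-1)^{-1}$ increase with $w$. After division by $w$, the first decreases and the second increases. So the first is subadditive and the second is superadditive, and $\Psi\ge0$ in both cases. Integrating twice, we find
\[
\log\frac{F(s_0+i\tau)}{F(s_0)}=i\tau\frac{F'(s_0)}{F(s_0)}+\int_0^\infty(e^{-i\tau t}-1+i\tau t)\,e^{-s_0t}\,\Psi(t)\,\frac{dt}t.
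\]
By the L\'evy-Khintchine theorem, $F(s_0+i\tau)/F(s_0)$ is the characteristic function of a probability measure. Hence $F(s)=\int_0^\infty b^s\chi(b)\,db/b$ for $\Re s>s_*$, where the inverse Mellin transform $\chi$ is nonnegative. Substituting this into the definition of $y_a$ gives
\[
y_a(x,0)=\int_0^\infty\frac{(xb)^a}{1+xb}\,\chi(b)\,\frac{db}b\qquad(|\arg x|<\pi).
\]
The error after $l$ terms of \eqref{formal} is therefore $(-1)^l\int_0^\infty(xb)^{a+l}(1+xb)^{-1}\chi(b)\,db/b$. If $\Re x\ge0$, then $|1+xb|>1$, so its modulus is less than $F(a+l)|x|^{a+l}$.\qed

\subsection{Examples}

\subsubsection{The cubic surface}
Let $W=x_1^3+\dots+x_4^3$ and $g=1$, so that $r=1$ and $n=3$. Let $p\equiv1$ modulo $3$. Inside the unit circle, Frobenius acts by
\[
P^k\mapsto(P/p)^k\,\frac{\Gamma_p(\varpi P)^4}{\Gamma_p(3\varpi P)},
\]
with eigenvalues $1,p^{-1},p^{-2}$. On $1<|q|<p^{(p-1)/p^2}$, the same matrix $\Phi$ acts on the two FJRW series by
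\[
\phi_{J^k}\mapsto p\,\varpi^{-4k(p-1)/3}\,\Gamma_p(1-k/3)^4\,\phi_{J^k}\qquad(k=1,2).
\]
These constants have valuations $-1/3$ and $-5/3$, and their product is $p^{-2}$. Step 4 of Section \ref{sec-massive} then gives $\kappa=p^{-1}$ for the single massive vacuum.

\subsubsection{A change of direction}
Let $W=x_1^6+\dots+x_4^6$ and $g=1$. The surface is of general type, with $r=-2$. At the infinite place and at each $p\ge5$, the five narrow FJRW classes collapse onto the three ambient classes. But $r_2=1$ and $r_3=2$, so at these two primes the surface behaves like a Fano variety. Its Gromov-Witten $I$-function determines the FJRW series of the sectors $J^2,J^4$ through the Frobenius at $2$, and that of $J^3$ through the Frobenius at $3$.

\end{document}
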